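# Torsion packets on semistable curves over fields of small ramification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coleman conjectured that Galois-stable torsion packets on curves are unramified at absolutely unramified primes $p\ge5$ of good reduction. Minamide recently proved this. We treat ramified base fields, and semistable reduction without any ordinarity assumption. It follows that on a semistable curve over $\mathbf Q$ of gonality at least 7, every torsion point is rational. We also prove, for congruence subgroups of $\mathrm{SL}_2(\mathbf Z)$, Qiu's conjecture that only finitely many modular curves have a non-cuspidal point in the torsion packet of the cusps. The method resembles Obus's proof of good reduction for three-point covers.

## 1. Introduction

Let $K$ be a complete discretely valued field of characteristic 0 with algebraically closed residue field $k$ of characteristic $p>0$. Let $\pi$ be a uniformizer, normalize $v(\pi)=1$, and put
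$$e=v(p),\qquad \eta=\frac{e}{p-1},\qquad \Gamma=\mathrm{Gal}(\bar K/K).$$
Let $X/K$ be a smooth proper geometrically connected curve of genus $g\ge2$ with semistable reduction, and let $J$ be its Jacobian.

Call $P\in X(\bar K)$ a *packet point* if $[\sigma P-P]$ is torsion for all $\sigma\in\Gamma$. Torsion points for a $K$-rational Abel–Jacobi map are packet points, and so are division points of $J(K)$ lying on $X$. Call $P$ *exceptional* if $X$ is hyperelliptic and $P$ is a Weierstrass point. Gonality is taken over $\bar K$. The problem is to decide when a packet point must be $K$-rational, that is, unramified.

### Previous results

Except for the last, the following results assume $e=1$.

* Coleman [Co] proved rationality for $p\ge5$ and good reduction, if $p>2g$ or the reduction is ordinary or superspecial. Dogra–Pandit [DP] treated division points for $p\ge 2g$.
* Tamagawa [Ta] treated torsion points when $J$ has *ordinary* semistable reduction. A ramified non-exceptional torsion point then forces $g\le4$ if $p\ge5$, $g\le3$ if $p\ge7$, and $g\le2$ if $p\ge29$ [BR, Theorem 4.3].
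* Hoshi [Ho] studied stable reduction. When $p$ is odd and $J$ has good reduction, he showed that torsion points on $X$ become rational after multiplication by $p$.
* Minamide [Mi] proved in November 2026 that all packet points are rational if $p\ge5$ and $J$ has good reduction. This settles Coleman's conjecture.
* For any $e$ and odd $p$, Rössler [Rö] showed that torsion points on $X$ are defined over a quadratic extension of $K(J[p])$.

### New results

**Theorem A.** *Suppose that $X$ has a packet point $P\notin X(K)$.*

1. *If $J$ has good reduction and $e<(p-1)/3$, then $g\le e$.*
2. *If $J$ has good reduction and $e<(p-1)/2$, then $g\le (p-1)/2$.*
3. *If $P$ is not exceptional and $e<(p-1)/4$, then $g\le e+1$.*

The case $e=1$ of (1) is Minamide's theorem, of which we get a different proof. Part (3) removes the ordinarity assumption from Tamagawa's theorem for $p\ge7$, and lowers his threshold $p\ge29$ to $p\ge7$. The condition on $e$ in (2) is sharp: for $e=(p-1)/2$ there are examples of arbitrarily large genus (§7).

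**Theorem B.** *Let $e=1$, with $p$ arbitrary. If $X$ has a packet point $P\notin X(K)$, then $X$ has gonality at most 6. This bound is attained for $p=3$.*

**Corollary C.**

1. *Let $X/\mathbf Q$ have semistable reduction at every prime and gonality at least 7. If the Galois conjugates of $P\in X(\bar{\mathbf Q})$ differ by torsion classes, then $P\in X(\mathbf Q)$. In particular, for any rational Abel–Jacobi embedding, the only points of $X$ in the divisible hull of $J(\mathbf Q)$ are the rational points.*
2. *For each $e$ there is a constant $p_0(e)$, independent of the genus, such that for $p>p_0(e)$ every non-exceptional packet point is $K$-rational.*

The Coleman–Kaskel–Ribet conjecture, proved by Baker and Tamagawa (see [BR]), determines the torsion packet of the cusps on $X_0(p)$. Qiu [Qi, Conjecture 4.2.4] conjectured that only finitely many modular curves have a non-cuspidal point in this packet. He calls the points of the packet orbifold $\mathbf Q$-subcanonical.

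**Theorem D.** *For all but finitely many congruence subgroups $\Delta\subset \mathrm{SL}_2(\mathbf Z)$, the torsion packet of the cusps on $X_\Delta$ consists of the cusps alone.*

The local input to Theorem D is only the known case $e=1$ of Theorem A(1); what is new there is the deduction. I do not claim that the constants $1/3$ and $1/4$ in Theorem A are optimal.

### Method

Obus [Ob] proved good reduction of three-point covers over fields with small $e$ without controlling the wild monodromy. He works at one component of a stable model. Geometry forces the reduction there to be of $\mu_p$-type, while small $e$ forbids this, by Raynaud's theory of group schemes of type $(p,\dots,p)$.

We likewise play geometry against small $e$ at one component. Our component is the one on which the conjugates of $P$ separate. A divisor $D$ supported on the conjugates defines a function $\bar f_D$ on it, hence a $\mu_p$-torsor $y^p=\bar f_D$. The first coefficients of $d\log\bar f_D$ transform by powers $\theta,\theta^2,\dots$ of one tame character. Large genus forces many of these powers to occur in the torsion of $J$, and small $e$ forbids this.

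Raynaud's characters also appear in [Mi], combined there with Plücker and Castelnuovo bounds. The use of $(\sigma-1)^2$ in §5 is due to Ribet and Tamagawa [BR].

## 2. The group of differences

Until §7, $P$ is a packet point that is not $K$-rational. Let $S=\Gamma P$, and let $M\subset J(\bar K)$ be the finite $\Gamma$-module generated by the differences of points of $S$. Write $M=M_p\oplus M'$, where $M_p$ is the $p$-primary part.

### Uniformization

We use Raynaud's uniformization $J(\bar K)=G(\bar K)/\Lambda$ (see [BL]). Here $G/\mathcal O_K$ is an extension of an abelian scheme by a split torus $T$ with cocharacter lattice $Y$, and $\Lambda\subset G(K)$. There is a $\Gamma$-invariant homomorphism $\mathrm{val}:G(\bar K)\to Y\otimes\mathbf Q$. It has kernel $G(\mathcal O_{\bar K})$, is injective on $\Lambda$, and maps $G(K)$ to $Y$. In particular, $G(\mathcal O_{\bar K})$ embeds in $J(\bar K)$.

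By Hensel's lemma there is a point $O\in X(K)$. Lift $[P-O]$ to $\tilde P\in G(\bar K)$. Write $\mathrm{val}(\tilde P)=y/p^s+y'/b$, with $y,y'\in Y$, $p\nmid b$, and $y\notin pY$ if $s>0$. Then
$$\tilde P=t+t'+P_0,\qquad t=y(\pi^{1/p^s}),\quad t'=y'(\pi^{1/b}),\quad P_0\in G(\mathcal O_{\bar K}).$$
Put $Q=t+P_0$.

**Lemma 2.1.** *The group $M_p$ is generated by the elements $\sigma Q-Q$, and its closure $\mathcal M$ in $G$ is a connected finite flat group scheme. The group $\Gamma$ acts trivially on $M'$. If $J$ has good reduction, then $M'=0$.*

*Proof.* The element $\sigma\tilde P-\tilde P$ lies in $G(\mathcal O_{\bar K})$, so it is torsion. The element $\sigma t'-t'$ is a prime-to-$p$ torsion point of $T$, hence is $K$-rational. Thus $\sigma Q-Q$ is torsion. It reduces to zero in $G(k)$, because $\Gamma$ acts trivially on $k$ and $p$-power roots of unity reduce to 1. So it has $p$-power order. All the assertions follow. ∎

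### Admissible characters

For $r\in\mathbf Z_{(p)}$, let $\theta_r:\Gamma\to k^\times$ be the reduction of $\sigma\mapsto\sigma(\pi^r)/\pi^r$. This identifies $\mathbf Z_{(p)}/\mathbf Z$ with the group of continuous characters $\Gamma\to k^\times$.

We use the following result of Raynaud [Ra, 1.5.1, 3.3.2, 3.4.1]. Let $e\le p-1$, and let $\mathcal V/\mathcal O_K$ be a connected finite flat commutative group scheme whose generic fibre $V$ is a simple $\Gamma$-module. Then $\mathcal V$ is given by equations
$$X_i^p=\delta_iX_{i+1}\quad(i\in\mathbf Z/h),\qquad 0\le v(\delta_i)\le e,$$
where not all $\delta_i$ are units. For $0\ne x\in V$, the numbers $r_i=v(X_i(x))\in\mathbf Z_{(p)}$ satisfy
$$pr_i=r_{i+1}+v(\delta_i),\qquad 0<r_i\le\eta,\qquad V\otimes k=\bigoplus_i\theta_{r_i}.\tag{2.1}$$

For $\eta<1/2$, call a character $\chi$ *admissible* if every $\chi^{p^i}$ equals $\theta_r$ for some $r$ with $0<r\le\eta$. Lemma 2.1 and (2.1) give:

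> For every submodule $M_0\subset M$, all composition factors of $M_0\otimes k$ are admissible.

Let $\varepsilon=\theta_{1/2}$. If $\chi$ is admissible, then neither $\chi^{-1}$ nor $\varepsilon\chi$ is admissible.

**Lemma 2.2.** *Let $\theta$ be admissible, of order $N$. There is a number $r\le\eta$ with $1/r\le\min(N,p)$ such that the integer $m=\lfloor\eta/r\rfloor$ satisfies $1\le m\le e$, and $\theta^n$ is not admissible for $m<n<1/r$.*

*Proof.* Write $\theta^{p^i}=\theta_{r_i}$ with $0<r_i\le\eta$, and let $r=r_j$ be the largest of the $r_i$. Then $r\ge1/N$. Also $pr>1$, since otherwise $r_{j+1}=pr>r$. Hence $m<p\eta=e+\eta$, so $m\le e$. If $m<n<1/r$, then $(\theta^n)^{p^j}=\theta_{nr}$ with $\eta<nr<1$. ∎

## 3. The component where the conjugates separate

Let $\mathcal X/\mathcal O_K$ be the stable model of $X$. Choose a finite Galois extension $L/K$ over which the points of $S$ are rational and the marked curve $(X,S)$ has a stable model $\mathcal X'$. The group $\Gamma$ acts on $\mathcal X'_k$, and the map $\mathcal X'_k\to\mathcal X_k$ is $\Gamma$-invariant. So all points of $S$ specialize to one point $x_0\in\mathcal X_k$. The fibre over $x_0$ is a tree of projective lines.

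If $x_0$ is a node, this tree contains a chain joining the two branches at $x_0$. Each component of the chain is $\Gamma$-stable and, by stability of the model, leads off the chain to a nonempty $\Gamma$-stable subset of $S$. Since $S$ is a single orbit, the chain has only one component.

We are therefore in one of three cases. In each, $E\cong\mathbf P^1_k$ is a $\Gamma$-stable component, and $\bar S$ is the set of special points of $E$ that lead to points of $S$. The set $\bar S$ is a single orbit with $|\bar S|\ge2$.

* **Disc.** The point $x_0$ is smooth, or the chain component has only one special point leading to $S$. Take for $E$ the root of the tree carrying $S$. Its only special point outside $\bar S$ is a fixed node $\infty$.
* **Bridge.** The point $x_0$ is a disconnecting node and $E$ is the chain component. Its special points outside $\bar S$ are two fixed nodes $0,\infty$.
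* **Loop.** The same, with $x_0$ a non-disconnecting node.

If $J$ has good reduction, the loop case does not occur.

Let $x$ be a coordinate on $E$ and put $z=1/x$. Let $\theta$ be the character of $\Gamma$ on $(z)/(z^2)$, and let $N$ be its order. In the bridge and loop cases, $\bar S$ is a coset of $\mu_N$. In the disc case,
$$|\bar S|\ge N.\tag{3.1}$$
Indeed, $\Gamma$ acts on $\mathbf A^1$ through a group $W\rtimes\mu_N$, where $W$ consists of translations. If $W=0$, an orbit with at least two points has $N$ points. If $W\neq0$, then $|\bar S|\ge|W|>N$.

### Contraction

Let $\mathcal E$ be a $\Gamma$-stable union of components. It will be $E$, except once in §4, where it consists of two disjoint lines playing the role of $E$.

Contract all other components of $\mathcal X'_k$; this is possible because $\mathcal O_L$ is henselian [BLR, §6.7]. The result is a normal model $\mathcal C$ with an action of $\Gamma$. Its special fibre $C$ is generically reduced and has no embedded points, so it is reduced. The normalization of $C$ is $\mathcal E$.

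Suppose that a connected component $Z$ of the contracted locus meets $\mathcal E$ in $b$ points. Its image is a point of $C$ with $b$ branches and $\delta$-invariant
$$\delta=p_a(Z)+b-1.\tag{3.2}$$
To see this, contract $Z$ alone and use the constancy of the arithmetic genus. In particular, $S$ specializes to smooth points of $C$, which we identify with $\bar S$.

Let $\mathfrak n$ be the product of the maximal ideals of the completed local rings of $\mathcal E$ at the points above the singularities of $C$. Let $\mathfrak m\subset\mathfrak n$ be the corresponding product for $C$. Then $\mathfrak m$ is closed under multiplication and contains a power of $\mathfrak n$.

Let $D$ be a divisor supported on $S$ whose specialization $\bar D=\sum n_a(a)$ has degree zero on each component of $\mathcal E$. Choose a function $\bar f_D$ on $\mathcal E$ with divisor $\bar D$. Divide its germs by their constant terms to obtain $u_D\in1+\mathfrak n$. The map $D\mapsto u_D$ is a $\Gamma$-equivariant homomorphism.

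**Lemma 3.1.** *If $D$ is principal, then $u_D\in1+\mathfrak m$.*

*Proof.* Write $D=\mathrm{div} f$. Scale $f$ so that its smallest valuation along a component of $C$ is zero.

When $C$ has two components, they will meet in the unique singular point. If $f$ vanished along one of them, then by normality it would be regular and zero at that point. Its restriction to the other component would then have a divisor of positive degree, which is impossible.

So in all cases the divisor of $f$ on $\mathcal C$ is the closure of $D$. By normality, $f$ is a unit at the singular points of $C$. Its restriction to $\mathcal E$ has divisor $\bar D$, which proves the claim. ∎

For $2\le d\le p$, the truncated logarithm is a homomorphism $1+\mathfrak n\to\mathfrak n/\mathfrak n^d$. It sends $1+\mathfrak m$ into the image of $\mathfrak m$. Let $M_0\subset M$ be the group of classes of the divisors $D$ above. By Lemma 3.1, $D\mapsto\log u_D$ induces an equivariant map
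$$\lambda_d:M_0\otimes k\longrightarrow V_d:=\mathfrak n/(\mathfrak m+\mathfrak n^d).$$
Thus, when $\eta<1/2$,
$$\text{every composition factor of the image of }\lambda_d\text{ is admissible.}\tag{3.3}$$

The component of $\log u_D$ at $\infty$ is
$$-\sum_{n=1}^{d-1}\Big(\sum_a n_aa^n\Big)\frac{z^n}{n}.\tag{3.4}$$
At $0$ the same formula holds with $a^{-1}$ and $w=x$ in place of $a$ and $z$. By the Vandermonde determinant, the elements (3.4) span $(z)/(z^d)$ whenever $d\le|\bar S|$.

## 4. Bounds for the genus

In this section $\eta<1/2$. When $\theta$ is admissible, $r$ and $m$ are as in Lemma 2.2.

**Proposition 4.1.** *The bridge case does not occur.*

*Proof.* Both sides of a disconnecting node of a stable curve have positive genus. By (3.2), $0$ and $\infty$ give two unibranch singular points of $C$. Hence $\mathfrak m\subset\mathfrak n^2$, and $V_2=kz\oplus kw$. The image of $\lambda_2$ surjects onto each summand. So $\theta$ and $\theta^{-1}$ are both admissible, which is impossible. ∎

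**Proposition 4.2.** *In the disc case, $\theta$ is admissible. If $\eta<1/3$, then $g\le e$. If $pM=0$, then $g\le(p-1)/2$.*

*Proof.* Here $\mathfrak n=zk[[z]]$, and $\dim\mathfrak n/\mathfrak m=g$ by (3.2). The orders of the nonzero elements of $k\oplus\mathfrak m$ form a numerical semigroup $H$ with exactly $g$ gaps. The composition factors of $V_d$ are the characters $\theta^n$ for the gaps $n<d$. So by (3.3) and (3.4), $\theta^n$ is admissible for every gap $n<\min(p,|\bar S|)$.

Since 1 is a gap, $\theta$ is admissible. Lemma 2.2 and (3.1) now give
$$n\in H\quad\text{whenever } m<n<1/r.$$
If $\eta<1/3$, then $(2m+1)r\le3\eta<1$. So $H$ contains $m+1,\dots,2m+1$, hence every integer greater than $m$. Thus $g\le m\le e$.

For any $\eta<1/2$ we have $2mr<1$, so $H$ contains $m+1,\dots,2m$. If $m\ge2$, these generate every integer $\ge2m+2$. Hence $g\le m+1\le e+1\le(p-1)/2$.

Finally, suppose $m=1$ and $pM=0$. Choose $P_1,P_2\in S$ with distinct specializations $a_1,a_2$. The divisor $D=p(P_1-P_2)$ is principal, and $u_D=1+(a_2-a_1)^pz^p+\cdots$. By Lemma 3.1, $p\in H$. Since also $2\in H$, there are at most $(p-1)/2$ gaps. ∎

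**Proposition 4.3.** *In the loop case with $N\ge3$, we may label $0$ and $\infty$ so that $\theta$ is admissible. If $\eta<1/3$ and $N\ge2m+3$, then $g\le m+1$. Both conditions hold if $\eta<1/4$.*

*Proof.* Here $\mathfrak n=zk[[z]]\times wk[[w]]$, and $\dim\mathfrak n/\mathfrak m=g-1$ by (3.2). We have $V_2\ne0$, since $\mathfrak m+\mathfrak n^2=\mathfrak n$ would imply $\mathfrak m=\mathfrak n$.

The functions $1,a,a^{-1}$ are linearly independent on $\bar S$, so $\lambda_2$ is surjective. After relabelling, $\theta$ is therefore admissible and $\theta^{-1}$ is not. Hence $w\in\mathfrak m+\mathfrak n^2$.

Averaging over $\mu_N$ gives a $\theta^{-1}$-eigenvector $y=(y_1,y_2)\in\mathfrak m$ with
$$y_2=w+\cdots,\qquad y_1\in z^{N-1}k[[z]].$$
Put $I=\{f:(f,0)\in\mathfrak m\}$. Then
$$\mathfrak n=(zk[[z]]\times0)\oplus yk[[y]],\qquad \mathfrak m=(I\times0)\oplus yk[[y]].$$
So the orders of the nonzero elements of $k\oplus I$ form a semigroup $H$ with $g-1$ gaps.

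For $d\le\min(N-1,p)$, the first projection induces a surjection
$$V_d\longrightarrow zk[[z]]/(I+z^dk[[z]]).$$
Its composite with $\lambda_d$ is surjective by (3.4). Thus $\theta^n$ is admissible for every gap $n<\min(N-1,p)$.

If $\eta<1/3$ and $N\ge2m+3$, then Lemma 2.2 puts $m+1,\dots,2m+1$ in $H$. Hence $g-1\le m$. If $\eta<1/4$, then $(2m+2)r\le4\eta<1$, so $N\ge1/r>2m+2$. ∎

**Proposition 4.4.** *Consider the loop case with $N=2$. If $|S|=2$, then $P$ is exceptional. If $\eta<1/4$, then $|S|=2$.*

*Proof.* If $|S|=2$, then $\Gamma$ acts on $M$ through $\varepsilon$. This character is not admissible, so $M_p=0$. The action on $M'$ is trivial, so $2M'=0$. Hence $2P\sim2\sigma P$ for the conjugate $\sigma P\neq P$, and $P$ is exceptional.

Now suppose $|S|>2$ and $\eta<1/4$. Two trees are attached to $E$ at the two points of $\bar S$. Their roots $E_1,E_2$ are exchanged by $\Gamma$. Apply §3 with $\mathcal E=E_1\cup E_2$. The curve $C$ has a single singular point, with two branches, and $\dim\mathfrak n/\mathfrak m=g$ by (3.2).

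The group $\Gamma'=\ker\varepsilon$ acts transitively on the specialization $\bar S_i\subset E_i$ of half of $S$, and $|\bar S_i|\ge2$. Let $\theta'$ be its character on the cotangent line of the first branch, and extend $\theta'$ to a character $\psi$ of $\Gamma$. Then
$$\mathfrak n/\mathfrak n^2=\psi\oplus\varepsilon\psi,\qquad \mathfrak n^2/\mathfrak n^3=\psi^2\oplus\varepsilon\psi^2.$$
As before, $V_2\neq0$, and $\lambda_2$ is surjective by (3.4). So we may choose $\psi$ such that $\varepsilon\psi=\theta_\rho$ is admissible, with $0<\rho\le\eta$, and $\psi$ is not. Then $\mathfrak m$ contains an element $y$ spanning the $\psi$-line of $\mathfrak n/\mathfrak n^2$. This line is stable under exchange of the branches, so $y$ is a uniformizer on both branches.

Since $0<4\rho<1$, the character $\theta'=\theta_\rho|_{\Gamma'}$ has order at least 3. The proof of (3.1) gives $|\bar S_i|\ge3$, so $\lambda_3$ is surjective.

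Because $y^2\in\mathfrak m$, the image of $\mathfrak n^2$ in $V_3$ is a quotient of $\varepsilon\psi^2=\theta_{2\rho+1/2}$. This character is not admissible, as $1/2<2\rho+1/2<1$. Therefore $\mathfrak n^2\subset\mathfrak m+\mathfrak n^3$. Multiplying by powers of $y$ gives $\mathfrak n^j\subset\mathfrak m+\mathfrak n^{j+1}$ for all $j\ge2$, so $\mathfrak n^2\subset\mathfrak m$. Hence $g=\dim V_2\le1$, a contradiction. ∎

## 5. The exponent of $M_p$

For $e=1$ and odd $p$, the next result is essentially due to Hoshi [Ho]; see also [Mi].

**Proposition 5.1.** *Suppose that $P$ is not exceptional.*

1. *If $e\le(p-1)/2$, then $pM_p=0$.*
2. *If $p=2$ and $e=1$, then $2M_p=0$ or $X$ has gonality at most 4.*

We use Fontaine's shifted upper numbering $\Gamma^{(w)}$, for which $\Gamma^{(w)}$ lies in wild inertia when $w>1$. For a nontrivial finite Galois extension $F/K$, let $u(F)$ be its largest break and $\mathfrak D_F$ its different. We need the following facts [Fo, Théorème A and §1].

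* **(a)** We have $u(F)>v(\mathfrak D_F)$.
* **(b)** If $w>ne+\eta$, then $\Gamma^{(w)}$ fixes the points of every finite flat commutative $\mathcal O_K$-group scheme killed by $p^n$. In particular, it fixes every $x$ with $p^nx\in G(\mathcal O_K)$: apply the statement to the associated extension of $\mathbf Z/p^n$ by $G[p^n]$.
* **(c)** For $s\ge1$, the Galois closure of $K(\pi^{1/p^s})$ has largest break $se+\eta+1$. This is the sum of the valuation $se+1-p^{-s}$ of the different of $K(\pi^{1/p^s})$ and the largest valuation $p^{-s}+\eta$ of a difference of conjugates of $\pi^{1/p^s}$.

Since $P$ is not exceptional,
$$(\sigma-1)^2P\sim0\ \Longrightarrow\ \sigma P=P.\tag{5.1}$$
Indeed, otherwise $\sigma^2P+P\sim2\sigma P$ gives a map of degree 2 to $\mathbf P^1$ ramified at $\sigma P$.

*Proof of Proposition 5.1.* Let $p^n$ be the exponent of $M_p$, and assume $n\ge2$. By Lemma 2.1, $p^nQ\in G(K)$. Hence $s\le n$ and $p^nP_0\in G(\mathcal O_K)$.

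**Step 1: $s\le n-1$.** Suppose $s=n$. By (c), for some $w>ne+\eta$ there is $\sigma\in\Gamma^{(w)}$ moving $\pi^{1/p^n}$. It fixes $t'$, and by (b) it fixes $P_0$ and $G[p^n]$. So $\sigma\tilde P-\tilde P=\sigma t-t$ is a nonzero element of $G[p^n]$ fixed by $\sigma$. This contradicts (5.1).

**Step 2: a lower bound for ramification.** Put $F=K(M_p)$. We claim that
$$u(F)>(n-1)e+1-\eta\quad\text{in case 1},\qquad u(F)>n-1\quad\text{in case 2}.\tag{5.2}$$

Choose a simple submodule $V\subset p^{n-1}M_p$ and a nonzero element $x=p^{n-1}x'\in V$, with $x'\in M_p$. Apply (2.1) to the closure of $V$, and choose $i$ with $v(\delta_i)>0$. Since $v(\delta_i)<p$, the number $r_{i+1}$ is a $p$-adic unit.

Assume for now that $r_{i+1}<1$, which is automatic in case 1. The element $\xi=X_{i+1}(x)$ lies in the tame extension $K(V)$, and is a unit times a prime-to-$p$ power of a uniformizer of that field. So the annihilator of $d\xi$ in $\Omega_{\mathcal O_{K(V)}/\mathcal O_K}$ has valuation $1-r_{i+1}>0$. The same holds in $\Omega_{\mathcal O_F/\mathcal O_K}\cong\mathcal O_F/\mathfrak D_F$, because $\Omega_{\mathcal O_{K(V)}/\mathcal O_K}\otimes\mathcal O_F$ injects into it.

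Invariant forms generate $\Omega_{\mathcal M/\mathcal O_K}$. Hence, for some invariant form $\omega$, the annihilator of $x^*\omega$ has valuation at least $1-r_{i+1}$. Since $x^*\omega=p^{n-1}x'^*\omega$, we get
$$v(\mathfrak D_F)\ge(n-1)e+1-r_{i+1}.$$
With (a), this proves (5.2) in case 1. It also proves it in case 2 unless all $v(\delta_i)$ equal 1, that is, unless the closure of $V$ is $\mu_2$.

To finish case 2, let $\mathcal M^\mu\subset\mathcal M$ be the maximal multiplicative subgroup, and put $\mathcal M_1=\mathcal M/\mathcal M^\mu$. The generic fibre of $\mathcal M^\mu$ has only trivial composition factors. The group $\mathcal M_1$ has no subquotient $\mu_2$, so by (2.1) its generic fibre has no trivial composition factor.

If $2^{n-1}$ killed both groups, it would induce a homomorphism $\mathcal M_1\to\mathcal M^\mu$. This homomorphism would be zero, contradicting the definition of $n$. So one of the two groups has exponent $2^n$. If it is $\mathcal M_1$, apply the preceding argument to $\mathcal M_1$. If it is $\mathcal M^\mu$, then $F\supset K(\mu_{2^n})$, whose different has valuation $n-1$. This proves (5.2).

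**Step 3.** Put $j=1$ in case 1 and $j=2$ in case 2. By (5.2), we can choose $w$ with
$$\max\big(1,\ (n-j)e+\eta\big)<w<u(F).$$
The group $\Gamma^{(w)}$ fixes $t'$. It fixes $p^jP_0$ by (b), and it fixes $p^jt$ by (c) and Step 1.

It acts nontrivially on $M_p$ and is normal in $\Gamma$, so some $\sigma\in\Gamma^{(w)}$ moves $Q$. Then $[\sigma P-P]=\sigma Q-Q$ is nonzero and killed by $p^j$. In case 2, this gives a function of degree 4 on $X$. In case 1, $\sigma$ fixes $G[p]$ by (b), which contradicts (5.1). ∎

## 6. Proofs of Theorems A and B and Corollary C

**Theorem A.** Suppose that $J$ has good reduction and $\eta<1/2$. By Proposition 4.1 we are in the disc case. Also $M=M_p\neq0$ and $p$ is odd, so $P$ is not exceptional. Hence $pM=0$ by Proposition 5.1. Proposition 4.2 gives (1) and (2). Part (3) follows from Propositions 4.1–4.4. ∎

**Theorem B.** We may assume that $P$ is not exceptional. If $p\ge7$, Theorem A(3) gives $g=2$.

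For $p\le5$, Proposition 5.1 lets us assume $pM_p=0$. Choose $\sigma$ with $\sigma P\ne P$. Since $p(\sigma-1)$ kills $M$, the nonzero divisor $p(\sigma^2P-2\sigma P+P)$ is principal. So the gonality is at most $2p$. This settles $p=2$ and $p=3$.

Let $p=5$, so that $\eta=1/4$ and $m=1$. By Propositions 4.1 and 4.2 we are in the loop case.

Suppose first that two points of $S$ have the same image in $\bar S$. Contract the trees attached to $E$ along $\bar S$. On the resulting semistable model, the two points specialize to the same smooth point. Their difference therefore lies in the kernel of reduction of $\mathrm{Pic}^0$, hence in $M_p$. So the gonality is at most 5.

Otherwise $|S|=N$. Proposition 4.4 excludes $N=2$. Proposition 4.3 excludes $N=3$, because admissible characters have order at least $1/\eta=4$. It also gives $g=2$ if $N\ge5$.

If $N=4$, the only admissible character of order dividing 4 is $\theta_{1/4}$. So $\Gamma$ acts on $M_p$ by the scalar $\theta_{1/4}\in\mathbf F_5^\times$. Choose $\tau$ with $\theta_{1/4}(\tau)=-2$. Then $(\tau-1)(\tau+2)$ kills $M$. Applying it to $\tau P-P$ gives
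$$\tau^3P+2P\sim3\tau P,$$
a relation also used in [BR, §4]. The gonality is at most 3.

Sharpness is shown in §7. ∎

**Corollary C.** For (1), apply Theorem B over the completed maximal unramified extension of each $\mathbf Q_p$, for every embedding of $\bar{\mathbf Q}$. It shows that $\mathbf Q(P)$ is unramified at every prime. By Minkowski's theorem, $\mathbf Q(P)=\mathbf Q$.

For (2), let $p>4e+1$, and let $P$ be a non-rational, non-exceptional packet point. Then $g\le e+1$. By §4 and Lemma 2.2,
$$|S|\ge N\ge1/\eta=(p-1)/e.$$
Kühne [Kü] proved that torsion packets on curves of genus $g\ge2$ have size at most a constant $c(g)$. Hence $p\le1+e\max_{2\le g\le e+1}c(g)$. ∎

## 7. Sharpness

Let $\mathcal Q/\mathcal O_K$ be a semistable model of $\mathbf P^1_K$ with an action of a cyclic group $\Phi$ of order $n$. Suppose that $\Phi$ is transitive on the components of $\mathcal Q_k$ and acts freely outside one fixed point $q$. Suppose also that its two fixed points on $\mathbf P^1_{\bar K}$ are not $K$-rational.

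The special fibre of $\mathcal Q/\Phi$ is integral of arithmetic genus 0, so $\mathcal Q/\Phi\cong\mathbf P^1_{\mathcal O_K}$. Choose the coordinate so that $q$ maps to 1. Pull back $\mathcal Q\to\mathbf P^1$ along $x\mapsto x^d$, where $p\nmid d$.

The resulting scheme is locally étale over $\mathcal Q$ or over $\mathbf P^1_{\mathcal O_K}$. So it is semistable, and it is smooth if $\mathcal Q$ is. Its generic fibre $X$ is a cyclic cover of the $x$-line of degree $n$, totally ramified at $2d$ points. Thus $g=(n-1)(d-1)$. The ramification points form a $\Gamma$-stable set, their differences are killed by $n$, and none of them is $K$-rational.

**Example 1.** Let $p$ be odd, let $\beta=\zeta_p+\zeta_p^{-1}$, and let $K=W(k)[1/p](\beta)$. Then $e=(p-1)/2$, and $\beta-2$ is a uniformizer. Take $\mathcal Q=\mathbf P^1_{\mathcal O_K}$, with $\Phi$ generated by
$$z\longmapsto\frac{z+1}{(\beta-2)z+\beta-1}.$$
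This map has order $p$ and reduces to $z\mapsto z+1$. Its fixed points satisfy $(\beta-2)(z^2+z)=1$, so they have valuation $-1/2$. We obtain curves with good reduction and unbounded genus that have non-rational packet points. So Theorem A(2) fails for $e=(p-1)/2$.

**Example 2.** Let $p=3$ and $e=1$. Let $\mathcal Q$ be the model whose two components correspond to the Gauss points $v(z)=0$ and $v(z)=1$. The map $z\mapsto-3/(z+3)$ has order 6 and exchanges these components. Its square reduces on the first component to $z\mapsto z/(1-z)$, which fixes only the node. Its fixed points are the roots of the Eisenstein polynomial $z^2+3z+3$. So the construction applies with $n=6$.

Suppose that $X$ has a nonconstant function $h$ of degree at most 5. The index $j=[\bar K(X):\bar K(x,h)]$ divides both 6 and $\deg h$, so $j\le3$. The field $\bar K(x,h)$ has genus $(6/j-1)(d-1)$. Castelnuovo's inequality bounds this genus by $(6/j-1)(\deg h/j-1)$. Hence $d\le5$. For $d\ge7$, the gonality is therefore exactly 6.

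## 8. Modular curves

We may assume $-1\in\Delta$. Let $n$ be the level of $\Delta$. We may also assume $n\ge3$.

**Proposition 8.1.** *Let $\ell\ge5$ be a prime not dividing $n$. If $X_\Delta$ has gonality greater than $\ell+1$, then the torsion packet of the cusps consists of the cusps alone.*

*Proof.* Let $\mathcal Y/\mathbf Z[1/n]$ be the quotient, by the image of $\Delta$, of the compactified moduli scheme of elliptic curves with full level $n$ structure. It is smooth and proper [DR]. Over $K=W(\bar{\mathbf F}_\ell)[1/\ell]$ it is a disjoint union of Galois conjugates of $X_\Delta$, and all cusps are $K$-rational.

Let $P$ be a non-cuspidal point in the packet of the cusps. By Theorem A(1), $P\in\mathcal Y(K)$. Let $\phi$ be the Frobenius automorphism of $K$, and let $\langle\ell\rangle$ multiply level structures by $\ell$. Consider
$$D=T_\ell P-\phi P-\ell\,\langle\ell\rangle\phi^{-1}P.$$
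This is a $K$-rational divisor of degree zero on one component of $\mathcal Y_K$.

Its class is torsion. Indeed, $P$ differs from a cusp by a torsion class, the three operators preserve cuspidal divisors, and the Manin–Drinfeld theorem applies. By the Eichler–Shimura congruence, $D$ reduces to zero modulo $\ell$. Since $\ell>2$ is unramified in $K$, the kernel of reduction contains no nonzero $K$-rational torsion point. So $D$ is principal. Its polar part has degree at most $\ell+1$, so the gonality hypothesis forces $D=0$.

Let $A/\bar K$ be the elliptic curve underlying $P$. The equality $D=0$ says that at least $\ell$ subgroups of $A$ of order $\ell$ have the same quotient $A'$, up to isomorphism. We show that at most three can.

The degree is a positive definite quadratic form on the lattice $\mathrm{Hom}(A,A')$, which has rank at most 2. An isogeny of degree $\ell$ spans an isotropic line modulo $\ell$, and its kernel depends only on that line. If the form is nonzero modulo $\ell$, there are at most two such lines. Otherwise $\deg/\ell$ is an integer-valued positive definite form of rank at most 2. It takes the value 1 at most six times, which gives at most three kernels. Since $\ell\ge5$, we have a contradiction. ∎

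*Proof of Theorem D.* Let $\mu=[\mathrm{SL}_2(\mathbf Z):\Delta]$. Abramovich [Ab] proved that $X_\Delta$ has gonality at least $7\mu/800$.

By Wohlfahrt's theorem [Wo], $n$ is the least common multiple of the cusp widths. The widths add up to $\mu$, so the primes dividing $n$ have sum at most $\mu$. Let $\ell$ be the least prime $\ge5$ not dividing $n$. The primes in $[5,\ell)$ then have sum at most $\mu$, and Chebyshev's estimates give $\ell=o(\mu)$ as $\mu\to\infty$.

So Proposition 8.1 applies once $\mu$ is large. Only finitely many subgroups of $\mathrm{SL}_2(\mathbf Z)$ have index below a given bound. ∎
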